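# A three-match proof that the random single-elimination bracket is 2-SNM-1/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schneider, Schvartzman and Weinberg proved that two players in a randomly seeded knockout tournament cannot raise their joint winning probability by more than 1/3 by fixing their match. We give a short, self-contained proof. While the pair can still gain, their own match is one of three equally likely, mutually exclusive matches, each of which ends the opportunity. The proof needs no injections between classes of brackets, no induction and no calculation of match probabilities.

## 1. Introduction

A *tournament* $T$ on $n$ players specifies the winner of every possible match. The *random single-elimination bracket* first pads the field to $2^{\lceil\log_2 n\rceil}$ players with dummies, who lose to all real players. It then seeds the players uniformly at random at the leaves of a complete binary tree and plays the knockout according to $T$. Let $r_x(T)$ be the probability that $x$ is the champion.

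**Theorem 1** (Schneider, Schvartzman and Weinberg [1, Theorem 3.3]). *For every $n$, if two tournaments $T$ and $T'$ differ only in the match between $u$ and $v$, then*

$$r_u(T')+r_v(T')-r_u(T)-r_v(T)\le \tfrac13 .$$

In the terminology of [1], the rule is *2-SNM-1/3*. It is also *Condorcet-consistent*: a player who beats everyone is always the champion. No Condorcet-consistent rule has a smaller constant when $n\ge3$ (see Section 3).

### Previous proofs

We know of two proofs of Theorem 1.

The original proof [1] calls a bracket bad if the two players meet and the winner of their match is not the champion. It constructs two maps from bad brackets to good ones, and shows that they are injective and have disjoint images. The second map needs a subtree swap followed by a sequence of corrective swaps at lower levels.

Ding and Weinberg [2, Sections 4–5 and appendix] streamlined this by drawing the bracket one round at a time. Their proof has three components:

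1. An inductive bound for recursive rules, in terms of "good" and "bad" terminal events.
2. A lemma that two players with identical results against everyone else cannot gain under an anonymous rule.
3. An estimate of the probability of a good event, by cases on how many players beat $u$ but not $v$, and how many beat $v$ but not $u$.

They describe this analysis as more structured but, in isolation, "perhaps not much simpler" than the original. Their framework also gives sharper bounds when match results are uncertain, which we do not reprove.

The constant 1/3 is also attained by other rules, including Randomized King of the Hill [3] and Randomized Death Match [2]. The latter plays one random match at a time. For it, Ding, Li and Wang [4] recently proved a stronger, multiplicative bound by induction. That bound is false for brackets (an observation of Pennock et al., reported in [4, Section 3]).

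### What is new

The contribution is the proof in Section 2. It uses three earlier ideas:

- charging each harmful outcome to two harmless ones, from [1];
- looking, round by round, for matches that end the opportunity to manipulate, from [2];
- distinguishing whether the original winner of the fixed match has one loss or several, which appears for Death Match in [4].

The new point is that one can always name three such matches of which **any two share a player**. They exclude one another however many matches are played simultaneously, so their probabilities add. In contrast, the events "$u$ is knocked out" and "$v$ is knocked out" can occur in the same round of a bracket.

This observation replaces component 3 above. Component 2 is unnecessary because we never ask who beats $u$. Component 1 is replaced by the fact that at most one round can be the last opportunity. Since the proof uses so little about the draw, it also covers a much larger class of knockout formats (Theorem 2).

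## 2. Proof of Theorem 1

Treat the dummies as ordinary players, with the results among them fixed arbitrarily. We use one property of the seeding:

> $(*)$ Given the set of survivors at the start of a round, all pairs of survivors are equally likely to meet in that round.

Indeed, the survivors are the winners of sub-brackets of equal size, and permuting these sub-brackets preserves the uniform distribution on seedings. So the survivors appear in uniformly random order.

Name the two players so that $v$ beats $u$ in $T$, and play the bracket under $T$. Call a player who beats $v$ a *threat*. Call a round *open* if, at its start, $u$, $v$ and at least one threat are still in.

If $u$ and $v$ never meet, reversing their result changes nothing. If they meet when no threat is left, $v$ becomes the champion anyway. Hence

$$r_u(T')+r_v(T')-r_u(T)-r_v(T)\le \Pr[\,u\text{ and }v\text{ meet in an open round}\,]. \tag{1}$$

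Now condition on any set of survivors that makes round $t$ open. Pick a surviving threat $w$ and consider the three possible matches

$$uv,\qquad vw,\qquad \begin{cases} vw' & \text{if there is another surviving threat } w',\\ uw & \text{if } w \text{ is the only one.}\end{cases}$$

Each of them, if played, knocks out $u$, $v$ or the only remaining threat, and so makes $t$ the last open round. They are equally likely by $(*)$. They are mutually exclusive because any two share a player. Averaging over the sets of survivors gives

$$3\Pr[\,\text{round }t\text{ is open and }u,v\text{ meet in it}\,]\le \Pr[\,t\text{ is the last open round}\,].$$

Sum over $t$. There is at most one last open round, so the right-hand sides add up to at most 1. The probability in (1) is therefore at most $1/3$. ∎

## 3. Complements

Nothing in this section is needed for Theorem 1.

**The constant is optimal.** We recall the argument of [1]. Let three players beat one another cyclically and beat everyone else. Under any rule, some two of them have joint winning probability at most $2/3$. Reversing their match makes one of them undefeated, so under a Condorcet-consistent rule they gain at least $1/3$.

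**Other formats.** Consider a knockout in which each round is a random nonempty set of disjoint matches among the survivors. Losers are eliminated, unmatched players advance, and play continues until one player remains. Call the format *pairwise uniform* if

- the distribution of each round's draw depends only on the history of earlier draws and results, and
- given that history, all pairs of survivors are equally likely to be matched.

Nothing is assumed about correlations between disjoint matches.

**Theorem 2.** *Every pairwise uniform knockout is Condorcet-consistent and 2-SNM-1/3.*

*Proof.* A player who beats everyone is never eliminated. For the second claim, couple the runs under $T$ and $T'$ by giving them the same draws for as long as their histories agree. The runs are then identical unless $u$ and $v$ meet, so (1) holds. The rest of Section 2 applies unchanged, conditioning on the history instead of the set of survivors. ∎

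Theorem 2 covers the random bracket, Randomized Death Match, and any format that plays a uniformly random matching of a prescribed size in each round. Ding and Weinberg [2, Section 1.2] suggested that their analysis should extend, "perhaps with messier calculations", to rules whose rounds are matchings. Theorem 2 gives such an extension of the bound 1/3 to all pairwise uniform draws, with no further calculation.
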